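# The degeneracy of spectrally degenerate graphs

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Graphs are finite and simple, ρ denotes the spectral radius, and log = log₂. We write log\* x for the number of times log must be applied to x to reach a value at most 1. For a graph G with at least one edge, put

$$\sigma(G)=\max\{\rho(H)^2/\Delta(H): H\subseteq G,\ E(H)\ne\emptyset\}.$$

The graph G is *spectrally d-degenerate* if σ(G) ≤ d. Let f(d,Δ) be the largest minimum degree of such a graph with maximum degree at most Δ. Since the property passes to subgraphs, f(d,Δ) is also the largest possible degeneracy.

### Previous results

- Dvořák and Mohar [4] proved that f(d,Δ) ≤ 4d log(Δ/d) for Δ ≥ 2d.
- Alon [1] constructed spectrally 50-degenerate graphs of arbitrarily large minimum degree. As noted in [6], his construction gives f(50,Δ) = Ω(log log Δ).
- Janzer and Sudakov [6] proved that average degree C_r log log Δ forces an r-regular subgraph. An r-regular graph has σ = r, so f(d,Δ) = O_d(log log Δ).
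- Chakraborti, Janzer, Methuku and Montgomery [3] proved that average degree C·min{r log(n/r), r² log log n} forces an r-regular subgraph in an n-vertex graph. This gives the corresponding bound for spectrally d-degenerate graphs, with r = ⌊d⌋+1. Their bound for regular subgraphs is tight except near r ≈ log n, where they leave a gap.

### New results

We determine the order of f for every d. Put

$$\Psi(d,\Delta)=d^2\ln\Big(1+\frac{\ln(\Delta/d)}{d}\Big).$$

**Theorem 1.**

**(a)** There are absolute constants c, C > 0 such that, for all real d ≥ 5 and all integers Δ ≥ 2d,

$$c\,\Psi(d,\Delta)\le f(d,\Delta)\le C\,\Psi(d,\Delta).$$

The upper bound holds for all d ≥ 1, and also for the average degree.

**(b)** For fixed d with 4 ≤ d < 5, we have f(d,Δ) = Θ_d(log\* Δ).

**(c)** For fixed d with 1 ≤ d < 4, f(d,Δ) is bounded.

The upper bound in (a) is never worse than the earlier bounds, up to an absolute constant, and it can be better by an unbounded factor. For example, if ln Δ = d ln d, the bounds from [3,4] have order at least d² ln d, while the truth is d² ln ln d.

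Part (b) replaces log log Δ by log\* Δ exactly in the range d < 5 where this is possible. It also lowers Alon's constant from 50 to 4. Part (c) is an easy observation showing that 4 is optimal.

The proof also closes the gap in [3], and it identifies σ up to a constant factor.

**Theorem 2.**

**(a)** There is an absolute constant C₁ such that every graph with σ(G) > C₁r contains an r-regular subgraph. Hence σ(G) is within an absolute constant factor of the largest degree of a regular subgraph of G.

**(b)** For 3 ≤ r ≤ n/100, the average degree needed to force an r-regular subgraph in an n-vertex graph is Θ(Ψ(r,n)). The upper bound holds for all graphs of maximum degree at most n.

The main new tool is Lemma 3, a regularization lemma proved by taking the trace of a Hessian.

### Quoted results

Besides Hall's theorem and its fractional form, we use the following.

**(F1)** (Hayes [5]; see [1].) If G has an orientation with outdegrees at most k and indegrees at most D, then ρ(G) ≤ 2√(kD).

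**(F2)** ([3, Theorem 1.13].) There is c₀ > 0 such that every graph with average degree x and maximum degree at most 16x has an r-regular subgraph for every r ≤ c₀x.

**(F3)** ([3, Propositions 1.6 and 1.7].) For 3 ≤ r ≤ n/100 there is an n-vertex graph with no r-regular subgraph whose average degree is Ω(r² log((log n)/r)) if r ≤ ½ log n, and Ω(r log(n/r)) otherwise. In both cases the average degree is Ω(Ψ(r,n)).

**(F4)** (Beck–Fiala [2].) If each element of a set system lies in at most r sets, then the elements can be 2-coloured so that each set S has at most |S|/2 + r elements of either colour.

We also use that the complete b-ary tree of height h has spectral radius 2√b cos(π/(h+2)), which follows from its partition into levels. For d < 4 and large b and h, this tree has σ > d. Every graph of sufficiently large minimum degree contains it, which proves Theorem 1(c).

## 2. Regularization

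Let k be a positive integer. A *k-cluster* is a subgraph with average degree at least 4k/9 and maximum degree at most 7k. A graph containing a k-cluster has

$$\sigma\ge (4k/9)^2/(7k)>k/36. \tag{1}$$

A *k-system* in G consists of a nonempty set A of vertices and, for each a ∈ A, a set e_a of k neighbours of a, such that the k|A| edges av (v ∈ e_a) are distinct. We regard it as a k-uniform hypergraph on ⋃e_a, with repeated hyperedges allowed. Its degrees are the degrees in this hypergraph.

Janzer and Sudakov [6] discovered that such a system can be regularized when its average degree is a power close to 1 of its maximum degree. The following version has no codegree hypothesis and loses only absolute constants.

**Lemma 3.** Suppose G has no k-cluster. If a k-system in G has average degree at least ks and maximum degree at most 2kt, where 1 ≤ s ≤ t, then

$$t>2s\qquad\text{and}\qquad k+\ln t<8k\ln(t/s).$$

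*Proof.* For nonnegative weights w_e on the hyperedges, not all zero, put

$$W=\sum_e w_e,\qquad x_v=\sum_{e\ni v}w_e,\qquad X=\sum_v x_v=kW,\qquad U=\{v:x_v>0\}.$$

**Step 1: sampling.** We show that no weighting satisfies

$$w_e\le1\ \text{ for all }e,\qquad |U|\le 2X/k,\qquad \sum_v x_v^2\le 2kX. \tag{2}$$

Suppose one does. Select each hyperedge e independently with probability w_e. Then discard all incidences at vertices lying in more than 6k selected hyperedges.

Given that e is selected, Markov's inequality shows that its incidence with v is discarded with probability at most x_v/(6k). So the number I of surviving incidences satisfies

$$\mathbb E I\ge X-\sum_v x_v^2/(6k)\ge 2X/3.$$

If N hyperedges are selected, then 𝔼(N+|U|) ≤ 3X/k. Hence some outcome has I ≥ (2k/9)(N+|U|). The surviving incidences are distinct edges of G. They span at most N+|U| vertices and have maximum degree at most k+6k. Thus they form a k-cluster, a contradiction.

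If t ≤ 2s, the constant weighting 1/(2s) satisfies (2). Therefore t > 2s.

**Step 2: an extremal weighting.** Suppose that

$$\ln(2t/s)+\tfrac12\le \frac{\ln(2t)}{2k}. \tag{3}$$

With 0 ln 0 = 0, define

$$F(w)=\sum_v\Big(x_v\ln\frac{x_v}{k}-\frac{x_v^2}{2k}\Big)-\frac12\sum_e(w_e\ln w_e-w_e).$$

Write w = Wp, where p is a probability vector. Then

$$F/W=(k-\tfrac12)\ln W-Wg_1(p)+g_2(p),$$

where g₁ > 0 and g₂ are continuous on the simplex. So F/W tends to −∞, uniformly in p, as W → 0 or W → ∞. It therefore attains a maximum Λ.

For the constant weighting 1/(2t), all x_v are at most k and their mean is at least ks/(2t). Convexity of x ln x and (3) give

$$\Lambda\ge k\ln\frac{s}{2t}-\frac k2+\frac12\ln(2t)\ge0.$$

Let w be a maximizer. Restrict attention to its positive coordinates and to the vertices of U. The function F − ΛW is then smooth near w, and it attains its maximum value 0 at w. Its first derivatives vanish, so

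$$\sum_{v\in e}\Big(\ln\frac{x_v}{k}+1-\frac{x_v}{k}\Big)-\frac12\ln w_e=\Lambda. \tag{4}$$

Every term of the sum is nonpositive and Λ ≥ 0. Hence w_e ≤ 1.

Multiply (4) by w_e, sum over e, and subtract the identity F = ΛW. This gives X − Σx_v²/(2k) − W/2 = 0. Hence Σx_v² ≤ 2kX.

Finally, the Hessian at w is negative semidefinite. That is, for every real vector (h_e),

$$\sum_{v\in U}\Big(\frac1{x_v}-\frac1k\Big)\Big(\sum_{e\ni v}h_e\Big)^2\le\frac12\sum_e\frac{h_e^2}{w_e}.$$

Let u_v be the unit vector whose e-coordinate is √(w_e/x_v) if v ∈ e, and 0 otherwise. Substituting h_e = √(w_e)·y_e shows that all eigenvalues of the symmetric matrix

$$Q=\sum_{v\in U}(1-x_v/k)\,u_vu_v^{\mathsf T}$$

are at most ½. The rank of Q is at most |U|, so

$$|U|-X/k=\operatorname{tr}Q\le |U|/2.$$

Thus w satisfies (2), contrary to Step 1.

**Step 3: conclusion.** We have shown that (3) fails. Put z = ln(t/s), so that z > ln 2 > ½. Then (ln t)/(2k) < z + ln 2 + ½ < 3z. Adding k < 2kz to ln t < 6kz completes the proof. ∎

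## 3. The general upper bound

We peel the graph using Hall's theorem, adapting an idea of Pyber, Rödl and Szemerédi [8].

Let G have at least one edge and maximum degree at most Δ. Orient G so that the sum of the squared outdegrees is minimal, and let m be the maximum outdegree. The average degree of G is at most 2m. Let A_i be the set of vertices of outdegree at least i.

We define digraphs G_m ⊇ … ⊇ G_0 such that each v has outdegree min{d⁺(v), i} in G_i. Start with G_m = G. Given G_i with i ≥ 1, put

$$t_i=\max_{\emptyset\ne X\subseteq A_i}\frac{|X|}{|N^+_{G_i}(X)|}.$$

By Hall's theorem, there is a set R_i of arcs of G_i, one leaving each vertex of A_i, whose indegrees are at most ⌈t_i⌉. Put G_{i−1} = G_i − R_i.

As i decreases, A_i grows and out-neighbourhoods shrink. So t₁ ≥ t₂ ≥ … ≥ t_m. Counting arcs gives t_i ≤ Δ/i.

If m ≥ 2, then t_{m−1} ≥ 1. To see this, let S be the set of vertices reachable from a fixed vertex of outdegree m. Then N⁺(S) ⊆ S. Also S ⊆ A_{m−1}, since otherwise reversing a directed path would improve the orientation.

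The construction has the following property.

**(P)** Suppose 1 ≤ i < i+p ≤ m−1 and X attains t_{i+p}. Then the arcs of R_{i+1}, …, R_{i+p} leaving X form a p-system with at most |X|/t_{i+p} vertices. Its average degree is at least pt_{i+p}, and its maximum degree is at most p⌈t_i⌉ ≤ 2pt_i.

Write ln⁺x = max{0, ln x}.

**Proposition 4.** If G has no k-cluster, then σ(G) ≤ 144k, and the average degree of G is at most

$$4k+16k^2\ln\Big(1+\frac{\ln^+(\Delta/k)}k\Big). \tag{5}$$

*Proof.* For 1 ≤ i ≤ m−1−k, Lemma 3 and (P) give

$$t_{i+k}<t_i/2,\qquad k+\ln t_{i+k}\le e^{-1/(8k)}(k+\ln t_i). \tag{6}$$

Let J = ⌊(m−1)/k⌋, so that m ≤ (J+1)k. If J = 0, the bound (5) is clear. If J ≥ 1, then

$$k\le k+\ln t_{Jk}\le e^{-(J-1)/(8k)}\big(k+\ln(\Delta/k)\big).$$

Solving for J gives (5).

To bound σ, we sum spectral radii over geometrically decreasing degrees, as in [4]. For 0 ≤ j ≤ J, let H_j be the union of the R_i with jk < i ≤ (j+1)k. All outdegrees in H_j are at most k. For j ≥ 1, its indegrees are at most 2kt_{jk} ≤ 2^{2−j}Δ by (6). Subadditivity of ρ and (F1) give

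$$\rho(G)\le2\sqrt{k\Delta}\,\Big(1+\sum_{j\ge1}2^{1-j/2}\Big)<12\sqrt{k\Delta}.$$

The same argument applies to every subgraph H, with Δ = Δ(H). ∎

For x ≥ 1 and Δ ≥ 2x, we have Ψ(x,Δ) ≥ x ln(1+ln 2) ≥ x/2. Consequently, if x ≤ k ≤ γx, then (5) is at most (8γ+16γ²)Ψ(x,Δ).

**The upper bound in Theorem 1(a).** Take k = ⌈36d⌉ ≤ 37d. By (1), a spectrally d-degenerate graph has no k-cluster. Proposition 4 bounds its average degree by 22200·Ψ(d,Δ). ∎

**Proof of Theorem 2.** By (F2), there is an absolute positive integer γ such that every γr-cluster contains an r-regular subgraph. So Proposition 4, with k = γr, applies to every graph with no r-regular subgraph. This proves (a) with C₁ = 144γ, and the upper bound in (b). The lower bound in (b) is (F3). ∎

**The lower bound in Theorem 1(a) for d ≥ 3C₁.** Take r = ⌊d/C₁⌋ and n = Δ in (F3). The resulting graph has σ ≤ C₁r ≤ d by Theorem 2(a). Its average degree is Ω(Ψ(r,Δ)), and Ψ(r,Δ) ≥ (r/d)²Ψ(d,Δ) = Ω(Ψ(d,Δ)). Some subgraph has minimum degree at least half this average degree. ∎

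The range 5 ≤ d < 3C₁ is treated in Section 5.

## 4. The upper bound for d < 5

We find many disjoint trees and join them by stars. The trees contribute almost 4 to ρ²/Δ, and the stars contribute almost 1.

**Proposition 5.** For each d < 5 there are positive integers r, C₂, D₀ with the following property. Let D ≥ D₀, and let G be a spectrally d-degenerate bipartite graph with parts A and B. Suppose all degrees in A equal r and all degrees in B are at most D. Then |A| ≤ (log 2D)^{C₂}|B|.

*Proof.* Fix b and a complete b-ary tree T such that

$$\rho(T)^2+b-2\sqrt b>d(b+2). \tag{7}$$

Put

$$k=180,\quad q=b+k,\quad r=7q,\quad L=\log 2D,\quad P=L^{q+2},\quad n=|A|.$$

By (1), G has no k-cluster. It also has no K_{5,5}. We assume n > P^{18k}|B| and obtain a contradiction for large D. Asymptotic notation refers to D → ∞ with d and T fixed.

**Step 1: cleaning.** For distinct u, v ∈ B, write u → v if they have more than deg(u)/P common neighbours. Each u has at most rP out-neighbours in this relation.

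Discard a ∈ A if N(a) contains a vertex of degree less than P^{17k}, or a vertex together with four of its out-neighbours. Since G has no K_{5,5}, at most (P^{17k} + 4(rP)⁴)|B| ≤ n/2 vertices are discarded. Degrees and the relation → always refer to the original graph.

For each remaining a, the relation → has outdegrees at most 3 on N(a). Its underlying graph is therefore 7-colourable. Choose q pairwise unrelated neighbours v₁(a), …, v_q(a), listed in nondecreasing order of degree.

By pigeonhole, there are a set A′ of at least n/(2L^q) remaining vertices and powers of two D₁ ≤ … ≤ D_q such that

$$D_i\le\deg v_i(a)<2D_i\qquad(a\in A',\ 1\le i\le q).$$

We claim that D_q ≥ PD_{b+1}. Suppose not. The sets {v_{b+1}(a), …, v_q(a)}, for a ∈ A′, form a k-system on at most rn/D_{b+1} vertices. Its maximum degree is at most 2D_q, and its average degree is at least

$$kD_{b+1}/(2rL^q)\ge kD_q/P^2.$$

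Lemma 3, with t = D_q and s = D_q/P², gives D_q < P^{16k}. This contradicts 2D_q > P^{17k} and proves the claim.

Group the fibres of v_q : A′ → B by dyadic size, and take the group covering the most elements. Trim its fibres to a common size, losing at most half of the elements. We obtain Ω ⊆ A′ with |Ω| ≥ n/(4L^{q+1}), on which all nonempty fibres of v_q have the same size. Put

$$Z=v_q(\Omega),\qquad N=|Z|\le \frac{rn}{D_q},\qquad \xi=\frac{rn}{P|\Omega|}\le\frac{4r}L=o(1).$$

For i ≤ b+1, let Ω_i(u) = {a ∈ Ω : v_i(a) = u}. By the claim, v_i(Ω) is disjoint from Z, and

$$\frac{|\Omega_i(u)|}{|\Omega|}\le\frac{2D_q}{P|\Omega|}\le\frac{2\xi}{N}. \tag{8}$$

**Step 2: a random tree.** Call a node of T even or odd according to its depth, and let K be the number of even nodes. Label the odd nodes from {1, …, b+1} so that the neighbours of each even node have distinct labels.

Define a random homomorphism φ : T → G as follows. Map the root to a uniform element of Ω. If an odd node has label i and its parent maps to a, map it to u = v_i(a). Then map its children to independent uniform elements of Ω_i(u).

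For each even node α, the image φ(α) is uniform on Ω. So z_α(φ) := v_q(φ(α)) is uniform on Z. Every map consistent with the labels has probability

$$|\Omega|^{-1}\prod_{\nu\text{ odd}}|\Omega_{i(\nu)}(\varphi(\nu))|^{1-\deg_T\nu},$$

where i(ν) is the label of ν. Thus the same law results if we start the process at any other even node.

Consider a step in which a is drawn from Ω_i(u). A prescribed vertex v ≠ u occurs among v₁(a), …, v_q(a) with probability at most deg(u)/(P|Ω_i(u)|), because it cannot occur if u → v. The vertex u has distribution |Ω_i(u)|/|Ω|, so the expectation of this bound is at most ξ.

Hence, with probability 1 − O(ξ), the vertices v_j(a) with j ≠ i avoid any bounded list of previously exposed vertices. This has two consequences.

**(i)** With probability 1 − o(1), φ is injective and the K vertices z_α(φ) are distinct.

**(ii)** Let φ and φ′ be independent, and condition on z_α(φ) = z_α(φ′), an event of probability 1/N. Then, with probability 1 − o(1), the vertices z_β(φ) and z_β(φ′), over all even β, take exactly 2K−1 values.

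For (ii), note that the conditioning changes neither marginal law, because z_α is uniform. Expose φ, then φ′(α), and then generate the rest of φ′ starting from α.

**Step 3: joining the trees.** Colour the vertices of Z independently and uniformly with the K even nodes. Let Z_α be the class of colour α, so that 𝔼|Z_α| = N₀ := N/K.

Call φ *valid* if it is injective and z_α(φ) ∈ Z_α for every even α. Take M = bNK^{K−1} independent samples of φ. For z ∈ Z_α, let X_z count the valid samples with z_α(φ) = z. By (i) and (ii),

$$\mathbb E\sum_{z\in Z_\alpha}X_z=M(K^{-K}-o(1))=(b-o(1))N_0,$$

$$\mathbb E\sum_{z\in Z_\alpha}X_z(X_z-1)\le \frac{M^2}{N}\big(K^{1-2K}+o(1)\big)=(b^2+o(1))N_0.$$

It follows that 𝔼 Σ_{z∈Z_α}(X_z−b)² ≤ (b+o(1))N₀. Now use Cauchy–Schwarz and the inequality min{X,b}² ≥ b² − 2b|X−b|. They give

$$\mathbb E\sum_{z\in Z_\alpha}\min\{X_z,b\}^2\ge(b^2-2b^{3/2}-o(1))N_0. \tag{9}$$

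By (8), the image of a node takes any given value with probability at most 2ξ/N. So the expected number of samples whose image meets the image of another sample is O(M²ξ/N) = o(N).

Delete these samples and all invalid ones, and update the X_z. Each deletion lowers the sum in (9) by at most 2b, so (9) remains true. The number M′ of remaining trees has expectation (b−o(1))N₀.

Form H from these disjoint trees by adding the edges φ(α)z_α(φ), keeping exactly min{X_z,b} of them at each z ∈ Z. The trees avoid Z, so Δ(H) ≤ b+2.

Choose a unit vector y on the even nodes of T with Σ_{ν odd}(Σ_{α∼ν} y_α)² = ρ(T)². Copy y onto each tree in H, and apply the biadjacency matrix of H. This yields

$$d(b+2)M'\ge\rho(H)^2M'\ge\rho(T)^2M'+\sum_\alpha y_\alpha^2\sum_{z\in Z_\alpha}\min\{X_z,b\}^2.$$

Take expectations, apply (9), and divide by bN₀. For large D the result contradicts (7). ∎

**The upper bound in Theorem 1(b).** Pass to a spanning bipartite subgraph with at least half of the edges, and peel it as in Section 3. A set attaining t_i can be chosen within one side, since the two sides have disjoint out-neighbourhoods. So (P) and Proposition 5 give

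$$t_{i+r}\le g(t_i):=\big(\log(2D_0+4rt_i)\big)^{C_2}\qquad(i+r\le m-1).$$

The function g is increasing, and g(g(t)) ≤ log t for all t above a constant depending on d. Since t₁ ≤ Δ, either m = O_d(log\* Δ), or t_i = O_d(1) for some i = O_d(log\* Δ).

In the second case, (6) with k = 180 shows that the sequence halves every 180 steps. As t_{m−1} ≥ 1, we again get m = O_d(log\* Δ). The original graph has average degree at most 4m. ∎

## 5. Constructions for d = 4 and d = 5

We need a precise spectral estimate for graphs that are almost as sparse as forests.

**Lemma 6.** Let F be a bipartite graph with parts A and B. Suppose its degrees are at most p in A and at most D in B, where D ≥ 2. For v ∈ B, let η_v ∈ [0, 1/10] and c_v = 1−η_v. Assume that

$$\sum_{v\sim a}\eta_v\le\tfrac1{10}\quad(a\in A),\qquad \sum_{av\in E(F[S])}c_v\le|S|\quad(S\subseteq V(F)).$$

Let W ⊆ A contain no two vertices with a common neighbour. Then, for every x ∈ ℝ^A,

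$$\sum_{v\in B}\Big(\sum_{a\sim v}x_a\Big)^2+D\sum_{a\in W}x_a^2\le\big(2D+2p-\tfrac32\big)\sum_{a\in A}x_a^2.$$

*Proof.* By the fractional Hall theorem, the weight c_v of each edge av can be split between its ends so that each vertex receives at most 1. So there are α_{av}, β_{av} ≥ 0 with

$$\alpha_{av}+\beta_{av}=1,\qquad\sum_{v\sim a}c_v\alpha_{av}\le1,\qquad \beta_v:=\sum_{a\sim v}\beta_{av}\le1/c_v.$$

Put κ_a = D for a ∈ W, and κ_a = 2D otherwise. Define

$$\theta_v=\frac2{2c_v-1}\le2+5\eta_v,\qquad \lambda_{av}=\alpha_{av}c_v\kappa_a+\beta_{av}\theta_v.$$

Each v has at most one neighbour in W. Convexity of 1/x therefore gives

$$\sum_{a\sim v}\frac1{\lambda_{av}}\le\frac{D+1-\beta_v}{2Dc_v}+\frac{\beta_v}{\theta_v}\le\frac1{2c_v}+\frac1{c_v\theta_v}=1.$$

For the second inequality, the middle expression increases with β_v because θ_v ≤ 2Dc_v, so we may substitute β_v = 1/c_v ≥ 1.

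By Cauchy–Schwarz, (Σ_{a∼v} x_a)² ≤ Σ_{a∼v} λ_{av}x_a². Moreover, λ_{av} ≤ α_{av}c_v(κ_a−2) + 2 + 5η_v. Hence Σ_{v∼a} λ_{av} ≤ κ_a + 2p − 3/2 for every a, and the lemma follows. ∎

**Proposition 7.** Let τ ∈ {4,5} and let r be sufficiently large. There is a graph G with σ(G) ≤ τ and average degree at least r/2 such that log log |V(G)| = O(r) if τ = 5, and log\* |V(G)| = O(r) if τ = 4.

For τ = 5 we use the random model of Pyber, Rödl and Szemerédi [8], which also underlies [1,4]. For τ = 4 we add a random choice of vertex classes. Splitting the classes into large ones, one critical class and negligible ones is standard for this model; see [7] for a recent account.

*Proof.* **Step 1: the graph.** Put $T_j=2^{100^{r+j}}$ and s₀ = 0. For 1 ≤ ℓ ≤ r, let I_ℓ = {s_{ℓ−1}+1, …, s_ℓ}, where

$$|I_\ell|=1\quad\text{if }\tau=5,\qquad |I_\ell|=T_{s_{\ell-1}}^2\quad\text{if }\tau=4.$$

Put s = s_r and n = T_s. Take disjoint sets A, B₁, …, B_s with |A| = n and |B_j| = n/T_j. There are at most 2n vertices.

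If τ = 5, then log log n = O(r). If τ = 4, then log\*(r+s_ℓ) increases by O(1) with each ℓ, so log\* n = O(r).

Independently for each a ∈ A and each ℓ, choose a uniform index i ∈ I_ℓ and join a to a uniform vertex of B_i.

Let ε = 1/(20r), and let η_{ij} = 2·100^{i−j} + ε for i < j. We claim that the following holds with probability 1 − o(1) as r → ∞. For all j and all vertex sets S with |S| ≤ n/√T_j,

$$\sum_{i<j}(1-\eta_{ij})\,e(S\cap A,\,S\cap B_i)\le|S|. \tag{10}$$

Fix j and x = |S| ≥ 1, and put Q = n/x ≥ √T_j. There are at most (2eQ)^x choices for S. There are at most 2^{jx} choices for the set Π of pairs (a,i), with a ∈ S∩A and i < j, such that a has a neighbour in S∩B_i.

The events corresponding to these pairs are independent, unless two of them are mutually exclusive. A set Π violating (10) has |Π| > x, so it occurs with probability at most

$$\prod_{(a,i)\in\Pi}\frac{T_i}Q\le\prod_{(a,i)\in\Pi}Q^{-(1-\eta_{ij})-\varepsilon}\le Q^{-(1+\varepsilon)x}.$$

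The total failure probability is at most $\sum_{j,x\ge1}(2e\,2^jT_j^{-\varepsilon/2})^x=o(1)$, as claimed.

When τ = 4 we also delete some vertices. Call a ∈ A *bad* if, for some ℓ < ℓ′, another vertex of A chose the same neighbour as a in round ℓ and the same index as a in round ℓ′. The probability that a is bad is at most

$$\sum_{\ell<\ell'}T_{s_\ell}/|I_{\ell'}|\le r^2/T_1=o(1).$$

Fix an outcome satisfying (10). If τ = 4, choose it with at most n/2 bad vertices, and delete those vertices. The resulting graph G has average degree at least r/2. When τ = 4 it also has the following property.

**(∗)** For i < j, each vertex of B_i has at most one neighbour that has a neighbour in B_j.

**Step 2: subgraphs of small maximum degree.** Let H ⊆ G have maximum degree at most D, where D is real and 2 ≤ D ≤ 2r². We claim that

$$\rho(H)^2\le(\tau-2)D+2\min\{D,r\}. \tag{11}$$

We may assume that H is connected and has an edge. Let x be its positive Perron vector. Entries of x at adjacent vertices differ by a factor of at most D.

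Put R = r⁵. Partition V(H) according to the value of ⌊(log_D x_v + ω)/R⌋, where ω is uniform in [0,R). Each edge is cut with probability at most 1/R. So, for some ω, some nonempty part S satisfies

$$2\sum_{uv\in E(H[S])}x_ux_v\ge(1-1/R)\,\rho(H)\sum_{v\in S}x_v^2.$$

The entries of x on S differ by a factor of at most D^R.

Let j ≤ s be the largest positive index with |S| ≤ n/√T_j, or let j = 1 if there is none. The set Y = ⋃_{i>j} B_i is either empty or satisfies

$$|Y|\le 2n/T_{j+1}\le2|S|/\sqrt{T_1}.$$

Put H′ = H[S∖Y]. At most D|Y| edges of H[S] meet Y. Therefore

$$\rho(H')\ge\rho(H)-D/R-4D^{2R+1}/\sqrt{T_1}=\rho(H)-O(r^{-3}).$$

Since ρ(H) ≤ 2r², it follows that ρ(H)² ≤ ρ(H′)² + o(1).

Lemma 6 applies to F = H′ − B_j, with p = min{D,r} and η_v = η_{ij} for v ∈ B_i. Its first hypothesis holds because 2/99 + rε < 1/10. Its second follows from (10), and is vacuous if j = 1.

Let W be the set of vertices of A with a neighbour in B_j in H′. Each has exactly one such neighbour. So, for every unit vector y on A∩V(H′), with adjacency taken in H′,

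$$\sum_{v\in B_j}\Big(\sum_{a\sim v}y_a\Big)^2\le D\sum_{a\in W}y_a^2\le D.$$

If τ = 4, property (∗) allows us to use this set W in Lemma 6. If τ = 5, we use Lemma 6 with the empty set and add D. In both cases,

$$\rho(H')^2\le(\tau-2)D+2\min\{D,r\}-\tfrac32.$$

This proves (11) for large r. In particular, ρ(H)² ≤ τΔ(H) whenever Δ(H) ≤ 2r², the case Δ(H) = 1 being trivial.

**Step 3: subgraphs of large maximum degree.** Suppose D = Δ(H) > 2r². Choose a power of two q with r²/2 < D/q ≤ r².

Repeated use of (F4) partitions A into q parts such that each vertex outside A has at most D′ = D/q + 2r neighbours in H in each part. Let H₁, …, H_q be the corresponding subgraphs of H. Each has maximum degree at most D′ ≤ 2r².

Let M and M_i be the biadjacency matrices of H and H_i, with rows indexed by A. Then MᵀM = Σ M_iᵀM_i. By (11),

$$\rho(H)^2\le\sum_i\rho(H_i)^2\le q(3D'+2r)=3D+8rq\le(3+16/r)D\le4D.$$

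Thus σ(G) ≤ τ. ∎

**Completion of the proof of Theorem 1.** For large Δ, take r as large as possible subject to the graph in Proposition 7 having at most Δ vertices. This graph has a subgraph of minimum degree at least r/4. Hence

$$f(4,\Delta)=\Omega(\log^*\Delta),\qquad f(5,\Delta)=\Omega(\log\log\Delta).$$

Bounded values of Δ are covered by the trivial bound f ≥ 1.

Since f is nondecreasing in d, the first estimate completes (b). The second gives the remaining case 5 ≤ d < 3C₁ of (a), because Ψ(d,Δ) = O(log log Δ) in that range. ∎
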